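# Minimum nonlinearity for stationary Turing patterns in reaction networks with any number of species

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-species autocatalytic model is known to need a cubic term in order to have a Turing instability. We determine the minimum nonlinearity for one mass-conserving reaction of any stoichiometry, coupled to any first-order network that creates no mass. The answer depends on one integer κ, read from the reaction. If κ ≤ 1, every steady state is spatially constant, for any number of species, rates, diffusion coefficients and bounded domain. If κ ≥ 2, some first-order network gives a Turing instability and a stable pattern. In particular, one second-order reaction never supports a stationary pattern. Oscillatory instabilities behave differently: quadratic autocatalysis has none with up to four species, but can have one with six.

## I. Introduction

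Turing showed that unequal diffusion can destabilize a uniform chemical state [1]. The classical mass-action examples, beginning with the Brusselator [2], contain the trimolecular step U + 2V → 3V. Since such steps are chemically demanding, it is natural to ask how much nonlinearity a pattern needs.

López-Pedrares, Suárez-Vázquez, Pérez-Mercader and Muñuzuri [3] studied this question for a two-species model with autocatalytic rate $\lambda u^\alpha v^\beta$. Setting α = 1, they excluded the instability for β = 0, 1 by linear analysis and found patterns numerically for β = 2, …, 5. They concluded that a cubic term is the minimum, and suggested that this might extend to other models. Stable patterns from a single autocatalytic step had also been reported by Horváth and Tóth [4].

Two-species schemes have been studied since Tyson and Light [5]. Waters, Yates and Dawes classified the smallest Turing-unstable ones of second order and analyzed their weakly nonlinear behavior [6]. Those schemes contain a step that creates mass, such as 2U → 3U. For more species there are criteria in terms of submatrices of the Jacobian [7, 8] or parameterizations of the steady states [9], and numerical surveys of binding networks [10]. These criteria test a given system near a uniform state. They do not say which reactions can form patterns once arbitrary intermediates are allowed, and they do not exclude patterns of large amplitude.

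Here we settle both points for networks with one nonlinear reaction. The nonexistence proof uses the sign of Fourier multipliers. That idea is known for the nonlocal Fisher–KPP equation, where a kernel with positive Fourier transform excludes nonconstant steady states [11]. The new ingredients are two inequalities valid for every first-order network, and a weighted identity that applies them to the full nonlinear system.

Section II introduces the model and states the classification. Section III proves it, examines its hypotheses and treats oscillatory instabilities. Section IV gives the conclusions and the remaining questions.

## II. Turing instability

### A. Mathematical formulation

Let the concentrations $c=(c_1,\dots,c_n)$ obey

$$\partial_t c=D\nabla^2c+f(c),\qquad D=\operatorname{diag}(d_1,\dots,d_n),\quad d_i>0, \tag{1}$$

in a bounded, connected, smooth domain Ω of any dimension, with no-flux boundary conditions. A *steady state* is a nonnegative, time-independent classical solution. A *pattern* is a nonconstant steady state.

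Let $c^*$ be a positive zero of $f$, with Jacobian $J$. A perturbation of squared wavenumber $q$ evolves under $J-qD$. There is a Turing instability if both of the following hold.

- **Condition 1.** All eigenvalues of $J$ have negative real part.
- **Condition 2.** For some $q>0$, the matrix $J-qD$ has an eigenvalue with positive real part.

The instability is *stationary* if this eigenvalue is real, and is a *wave instability* otherwise. Excluding it does not exclude patterns, which may exist far from $c^*$.

### B. General process with one nonlinear reaction

Consider a mass-action reaction $\sum y_iX_i\to\sum y_i'X_i$, with nonnegative integer coefficients and order $|y|=\sum y_i$. Let $w_i>0$ be the molecular masses. We measure concentrations in mass units and put $s_i=w_i(y_i'-y_i)$. Adding inflows and first-order reactions gives

$$f(c)=Mc+b+s\,r(c),\qquad r(c)=\lambda\prod_i c_i^{y_i}, \tag{2}$$

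with λ > 0 and $b\ge0$. We assume that mass enters only through the inflow $b$:

$$M_{ij}\ge0\ \ (i\ne j),\qquad \sum_iM_{ij}\le0,\qquad s\neq0,\qquad\sum_is_i\le0. \tag{3}$$

This allows any network of conversions, dissociations and outflows, including closed systems.

Call the reaction *balanced* if $\sum s_i=0$. Call a species *consumed* if $s_i<0$ and *produced* if $s_i>0$. By (3), some species is consumed. Define the *feedback order*

$$\kappa=|y|-\min\{y_i:\ s_i<0\}. \tag{4}$$

**Theorem 1.**

(a) *If κ ≤ 1, then for all $n$, $M$, $b$, λ, $D$ and Ω, every steady state of (1)–(3) is constant. Moreover, at every positive constant steady state, $J-qD$ has no real eigenvalue $z\ge0$ for any $q>0$.*

(b) *If κ ≥ 2 and the reaction is balanced, there are $M$, $b$, λ and $D$ for which the system has a stationary Turing instability and, on a suitable interval, an asymptotically stable pattern. No species beyond those of the reaction is needed.*

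The step $\alpha U+\beta V\to(\alpha-1)U+(\beta+1)V$ of Ref. [3] has κ = β for every α ≥ 1. The total degree is therefore not the deciding quantity. The cubic step 2U + V → U + 2V never gives a pattern, whereas 2U + V → W, which has κ = 2, can.

Every second-order reaction has κ ≤ 1. Hence *a network that creates no mass can have a pattern only if it contains a reaction of order at least three, or at least two reactions of order two.*

## III. Results

### A. Response of the first-order network

Let $E$ be a positive diagonal matrix. The matrix $M-E$ has nonnegative off-diagonal entries and negative column sums. It is therefore stable, $\det(E-M)>0$, and

$$(E-M)^{-1}=\int_0^\infty e^{t(M-E)}dt$$

is entrywise nonnegative with positive diagonal. Define the response

$$x(E)=(E-M)^{-1}s .$$

At $c^*$ we have $J=M+s(\nabla r)^T$. The determinant formula for a rank-one perturbation gives

$$\det(E-J)=\det(E-M)\Big[1-\sum_iy_i\,\frac{r(c^*)\,x_i(E)}{c_i^*}\Big]. \tag{5}$$

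This also holds for complex diagonal $E$ when $E-M$ is invertible.

**Lemma 1.** *Suppose $\bar c\ge0$, $\bar r\in\mathbb R$ and $M\bar c+b+s\bar r=0$. Then $\bar r\,x_i(E)\le\bar c_i$ for every positive diagonal $E$, strictly if $\bar c_i>0$.*

*Proof.* We have $\bar c-\bar r\,x(E)=(E-M)^{-1}(E\bar c+b)$. ∎

**Lemma 2.** *There is a consumed species $U$ such that $x_U(E)\le0$ for every positive diagonal $E$.*

*Proof.* Suppose not. For each consumed species $i$, choose $E^{(i)}$ with $x_i(E^{(i)})>0$. Let ζ be the entrywise maximum of the zero vector and all the vectors $x(E^{(i)})$. The set $P=\{j:\zeta_j>0\}$ contains every consumed species.

For $j\in P$, one of the chosen matrices $E$ satisfies $x_j(E)=\zeta_j$ and $x(E)\le\zeta$. The off-diagonal entries of $M$ are nonnegative, so

$$s_j=E_{jj}\zeta_j-(Mx(E))_j>-(M\zeta)_j .$$

Summing over $P$ and using (3),

$$\sum_{j\in P}s_j>-\sum_{k\in P}\zeta_k\sum_{j\in P}M_{jk}\ge0 .$$

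But $s_j\ge0$ outside $P$, so $\sum_{j\in P}s_j\le\sum_js_j\le0$. This is a contradiction. ∎

The same species $U$ thus responds with one sign at all wavelengths. This uniformity is what the nonlinear argument needs.

### B. Case κ ≤ 1

Take $U$ from Lemma 2, with concentration $u$. Then $|y|-y_U\le1$, so the rate is either $\lambda u^{y_U}$ or $\lambda u^{y_U}c_V$ for one other species $V$.

Consider the sum in (5). The term of $U$ is nonpositive. The term of $V$, if present, is less than one by Lemma 1. Hence $\det(E-J)>0$. Taking $E=zI+qD$ proves the second assertion of Theorem 1(a).

The first assertion follows from the next statement, with $\phi=u$, $h(u)=\lambda u^{y_U}$, and $g=1$ or $g=c_V$.

**Proposition 1.** *Assume (3), and replace the rate in (2) by*

$$r=h(\phi)\,g,\qquad \phi=a\cdot c,\qquad g=\ell_0+\sum_i\ell_ic_i .$$

*Suppose that $h$ is continuous and nondecreasing, that $\ell_0,\dots,\ell_n\ge0$, and that $a\cdot x(E)\le0$ for all positive diagonal $E$. Then every steady state is constant.*

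*Proof.* Let $0=q_0<q_1\le q_2\le\cdots$ be the Neumann eigenvalues of $-\nabla^2$. Hats denote coefficients in a real orthonormal eigenbasis, and bars denote spatial means. Projecting the steady-state equation gives the exact relations

$$M\bar c+b+s\bar r=0,\qquad \hat c_j=x(q_jD)\,\hat r_j\quad(j\ge1). \tag{6}$$

It suffices to show that $\hat r_j=0$ for all $j\ge1$. If $\bar g=0$, then $g$ and $r$ vanish identically, so assume $\bar g>0$.

For $j\ge1$, Eq. (6) gives $\hat\phi_j=-A_j\hat r_j$ and $\hat g_j=B_j\hat r_j$, where

$$A_j=-a\cdot x(q_jD)\ge0,\qquad B_j=\sum_i\ell_i\,x_i(q_jD).$$

Put $\rho=\bar r/\bar g$. Lemma 1 gives $\bar rB_j\le\sum_i\ell_i\bar c_i$, strictly unless the right side is zero. In that case $\bar g=\ell_0>0$. In both cases $\bar rB_j<\bar g$, that is,

$$\rho B_j<1. \tag{7}$$

The number ρ is the mean of $h(\phi)$ with weight $g$. So $\rho=h(\phi_*)$ for some value $\phi_*$ in the range of φ. The function $r-\rho g=g\,[h(\phi)-h(\phi_*)]$ has mean zero, and Parseval's identity gives

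$$\int_\Omega g\,[h(\phi)-h(\phi_*)]\,(\phi-\phi_*)=-\sum_{j\ge1}A_j(1-\rho B_j)\,\hat r_j^{\,2}. \tag{8}$$

The integrand on the left is nonnegative, while the right side is nonpositive by (7). The integrand therefore vanishes everywhere, which forces $r=\rho g$. Then $(1-\rho B_j)\hat r_j=0$, and (7) gives $\hat r_j=0$. ∎

The proof uses only the eigenfunction expansion, so it also applies on a torus and on a finite connected undirected graph.

Proposition 1 covers saturating uptake laws $h$ as well. It also covers SIRS and SEIRS epidemic models with constant coefficients, constant recruitment and mass-action incidence, with any number of stages and any diffusion rates.

### C. Case κ ≥ 2

**The network.** Let $U$ now be a consumed species attaining the minimum in (4). Let $I$ be the set of the other $m=n-1$ species, so that $\sum_{i\in I}y_i=\kappa$. Rescaling λ, we may assume $s_U=-1$. Balance then gives $\sum_{i\in I}s_i=1$.

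For a large parameter $K$, choose

$$M_{UU}=-1,\qquad M_{ij}=\frac Km-(1+K)\delta_{ij}\quad(i,j\in I),\qquad d_U=K,\qquad d_i=1\quad(i\in I).$$

All other entries of $M$ are zero. Every species flows out at unit rate, and the species in $I$ exchange mass rapidly. The exchange is ordinary isomerization when their molecular masses agree, and has fractional yields otherwise.

Put

$$c_U^*=\frac{y_U}\kappa,\qquad c_i^*=\frac1m+\frac{s_i-1/m}{1+K}\quad(i\in I),$$

which are positive for large $K$. Feed only $U$, at rate $b_U=1+c_U^*$, and choose λ so that $r(c^*)=1$. Then $c^*$ is a steady state.

**The spectrum.** Write $\eta_i(z,q)=x_i(zI+qD)/c_i^*$. Explicitly,

$$y_U\eta_U=-\frac{\kappa}{1+z+Kq},\qquad \eta_i=\frac1{c_i^*}\Big[\frac{1/m}{1+z+q}+\frac{s_i-1/m}{1+K+z+q}\Big]\quad(i\in I).$$

The eigenvalues of $M-qD$ are real and at most −1. By (5), the eigenvalues of $J-qD$ in the half-plane $H=\{\operatorname{Re}z\ge-\tfrac12\}$ are the zeros of

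$$\Delta(z,q)=1-\sum_iy_i\eta_i(z,q),$$

with the same multiplicities.

As $K\to\infty$, we have $\Delta(z,0)\to1$ uniformly on $H$. Condition 1 thus holds for large $K$. For $z\in H$ and $q\ge\frac12$,

$$\Delta(z,q)\to1-\frac{\kappa}{1+z+q}, \tag{9}$$

uniformly and together with first derivatives. For large $K$ this has three consequences.

1. There is a number $q_c$, tending to κ − 1, with $\Delta(0,q_c)=0$. At this point both $\partial_z\Delta$ and $\partial_q\Delta$ tend to $1/\kappa$.
2. By Rouché's theorem, $z=0$ is the only zero of $\Delta(\cdot,q_c)$ in $H$, and it is simple.
3. There are no zeros in $H$ for $q\ge4q_c$. Indeed, there $q\ge3(\kappa-1)$, so $|\kappa/(1+z+q)|\le4/7$.

The critical eigenvalue $z(q)$ is real, and $z'(q_c)=-\partial_q\Delta/\partial_z\Delta<0$. It is positive for $q$ slightly below $q_c$, which is a stationary Turing instability.

**The pattern.** Rescale an interval of length $\pi/\sqrt q$ to $0<\xi<\pi$, so that the equation becomes $\partial_tc=qD\,\partial_\xi^2c+f(c)$. At $q=q_c$ the linearization has a simple zero eigenvalue, in the mode $\cos\xi$. The rest of its spectrum lies outside $H$.

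We use the Crandall–Rabinowitz theorems [12]. When a simple eigenvalue crosses zero with $z'(q_c)\neq0$, a unique smooth branch $(q(\epsilon),c(\epsilon))$ of steady states bifurcates, tangent to the kernel. The critical eigenvalue on that branch has the sign of $-\epsilon\,q'(\epsilon)\,z'(q_c)$.

Write $r=1+\varrho$ on the branch, and let ε be the coefficient of $\cos\xi$ in ϱ. The symmetry $\xi\mapsto\pi-\xi$ gives

$$q=q_c+Q\epsilon^2+O(\epsilon^4).$$

If $Q<0$, the whole spectrum lies in the open left half-plane for small ε ≠ 0, and the pattern is asymptotically stable [13]. It remains to compute $Q$.

The steady-state equation gives $c_i/c_i^*=1+T_i\varrho$, where $T_i$ multiplies $\cos j\xi$ by $\eta_i(0,j^2q)$ for each $j\ge0$. The rate law becomes

$$\log(1+\varrho)=\sum_iy_i\log(1+T_i\varrho). \tag{10}$$

Put $\eta_{ij}=\eta_i(0,j^2q_c)$, and for any list of mode numbers define

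$$S_{j_1\dots j_k}=1-\sum_iy_i\,\eta_{ij_1}\cdots\eta_{ij_k}.$$

Then $S_j=\Delta(0,j^2q_c)$, which vanishes only for $j=1$. At second order, (10) gives

$$\varrho=\epsilon\cos\xi+\epsilon^2\Big(\frac{S_{11}}{4S_0}+\frac{S_{11}}{4S_2}\cos2\xi\Big)+O(\epsilon^3).$$

The coefficient of $\epsilon^3\cos\xi$ in (10) then gives

$$Q\,\partial_q\Delta(0,q_c)=\frac{S_{10}S_{11}}{4S_0}+\frac{S_{12}S_{11}}{8S_2}-\frac{S_{111}}4 . \tag{11}$$

For $i\in I$ we have $\eta_{i0}=1$, $\eta_{i1}\to1/\kappa$ and $\eta_{i2}\to1/(4\kappa-3)$. Also $y_U\eta_{U0}=-\kappa$, while $\eta_{U1},\eta_{U2}\to0$. Therefore $S_0=1$, $S_{10}\to0$, and

$$S_{11}\to\frac{\kappa-1}\kappa,\quad S_2\to\frac{3(\kappa-1)}{4\kappa-3},\quad S_{12}\to\frac{4(\kappa-1)}{4\kappa-3},\quad S_{111}\to\frac{\kappa^2-1}{\kappa^2}.$$

Substituting into (11),

$$Q\to\kappa\Big[\frac{\kappa-1}{6\kappa}-\frac{\kappa^2-1}{4\kappa^2}\Big]=-\frac{(\kappa-1)(\kappa+3)}{12\kappa}<0 .$$

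This completes the proof of Theorem 1. ∎

For the autocatalytic step of Ref. [3], this proves that stable patterns exist for all α ≥ 1 and β ≥ 2.

### D. Effect of additional reactions

We examine three ways of leaving the class (2)–(3). The first does not lower the threshold for stationary instability. The other two do.

**The reverse reaction.** Let the reaction be balanced and reversible, with net rate $r=r_+-r_-$. Let κ′ be the feedback order of the reverse direction.

**Proposition 2.** *Some system of this form has a stationary Turing instability if and only if $\max(\kappa,\kappa')\ge2$.*

*Proof.* If one direction has feedback order at least two, the instability of Sec. III C persists when the opposite rate constant is small.

Now suppose κ, κ′ ≤ 1. By symmetry, assume $r\ge0$ at $c^*$. Put $\theta_i=x_i(E)/c_i^*$. The bracket in (5) becomes

$$(1-r\,y\cdot\theta)+r_-\,(y'-y)\cdot\theta .$$

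The first term is positive by Lemmas 1 and 2, as in Sec. III B. It suffices to show that $(y'-y)\cdot\theta\ge0$.

Combining $(E-M)x=s$ with $f(c^*)=0$ gives

$$(E_{ii}c_i^*+b_i)\theta_i+\sum_{j\ne i}M_{ij}c_j^*(\theta_i-\theta_j)=s_i(1-r\theta_i).$$

Here $1-r\theta_i>0$ by Lemma 1. So a positive maximum of θ occurs at a produced species, and a negative minimum occurs at a consumed one. Together with Lemma 2, applied to $s$ and to $-s$, this gives a consumed $U$ and a produced $W$ with

$$\theta_U=\min\theta\le0\le\max\theta=\theta_W .$$

Since κ ≤ 1, at most one other species $V$ is consumed, and if so $y'_V-y_V=-1$. Likewise at most one other species $Z$ is produced, and if so $y'_Z-y_Z=1$. Set $\theta_V=0$ or $\theta_Z=0$ if that species is absent. Then

$$(y'-y)\cdot\theta\ge(\theta_W-\theta_V)+(\theta_Z-\theta_U)\ge0 .\qquad∎$$

For U + V ⇌ 2V, patterns of every amplitude are excluded too. The net rate is $(\lambda u-\lambda'v)v$, and Lemma 2 gives $x_U\le0\le x_V$, so Proposition 1 applies.

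**A second bimolecular reaction.** Dimerization is a familiar route to effective cubic kinetics [14]. Take the reactions ∅ → U, U + W → V + W, 2V → W, V → ∅ and W → ∅, with masses 1, 1, 2 for $U,V,W$. In molar units, choose

$$\dot u=1-uw,\qquad\dot v=uw-\tfrac12v-\tfrac12v^2,\qquad\dot w=\tfrac14v^2-\tfrac14w .$$

At $(1,1,1)$ the characteristic polynomial is $z^3+\frac{11}4z^2+\frac{13}8z+\frac38$, which is stable by the Routh–Hurwitz criterion.

The $(v,w)$ block of $J$ has determinant $-\frac18$. Hence $\det(D-J)<0$ when $d_V,d_W$ are small and $d_U$ is large, and $J-D$ has a positive eigenvalue. Two second-order reactions thus suffice for a stationary instability.

**Creation of mass.** Take U → 2U, U → W → V → ∅ and U + V → ∅. This is a variant of the Wilhelm–Heinrich oscillator [15]. Choose

$$\dot u=u-uv,\qquad\dot v=w-v-uv,\qquad\dot w=2u-w .$$

At $(1,1,2)$ the characteristic polynomial is $z^3+3z^2+z+1$, which is stable. The $(u,v)$ block has determinant −1, so small $d_U,d_V$ and large $d_W$ give a stationary instability. The only nonlinear reaction has κ = 1. The column condition in (3) therefore cannot be dropped.

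### E. Effect of the number of species on wave instability

We return to the quadratic step U + V → 2V, with $r=\lambda uv$ and $s=e_V-e_U$. Theorem 1 leaves open whether complex eigenvalues can destabilize it. In cyclic epidemic models without diffusion, three recovered stages can produce oscillations, while two cannot [16]. The following result concerns arbitrary networks and the effect of diffusion.

**Theorem 2.**

(a) *If $n\le4$, then at every positive constant steady state all eigenvalues of $J-qD$ have negative real part, for all $D$ and all $q>0$.*

(b) *For $n=6$ there is a network with a wave instability.*

*Proof of (a).* The matrix $J-qD$ is stable for large $q$, and it is nonsingular for $q>0$ by Theorem 1. By continuity, it suffices to exclude eigenvalues $i\omega$, ω > 0, of $J-E$ for positive diagonal $E$.

*Reduction to two species.* Let $I$ be the set of the at most two species other than $U$ and $V$. Define

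$$G(z)=(z+E_{II}-M_{II})^{-1},\qquad N_{ij}(z)=M_{ij}+M_{iI}G(z)M_{Ij}\quad(i,j\in\{U,V\}).$$

Entrywise, $|G(i\omega)|\le G(0)$, by the integral formula for the inverse.

We also have $\operatorname{Im}G(i\omega)\le0$ entrywise. This is clear for one species. For two, write

$$G^{-1}=\begin{pmatrix}z+a_1&-a_3\\-a_4&z+a_2\end{pmatrix},\qquad a_1,a_2>0,\quad a_3,a_4\ge0 .$$

The diagonal entries of $G$ are $[z+a_1-a_3a_4/(z+a_2)]^{-1}$ and its analogue. The others are $a_3/\det G^{-1}$ and $a_4/\det G^{-1}$. Each denominator has positive imaginary part at $z=i\omega$.

Let $u,v$ be the steady values, and put $\gamma=\lambda u$ and $\iota=\lambda v$. Write $p=N_{VU}(i\omega)$ and $k=N_{UV}(i\omega)$, and let $p_0,k_0$ be their values at $z=0$. Then $|p|\le p_0$, $|k|\le k_0$, and $\operatorname{Im}p,\operatorname{Im}k\le0$.

Eliminating the species in $I$, an eigenvalue $i\omega$ requires

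$$XY=-(\gamma-k)(\iota+p), \tag{12}$$

where

$$X=i\omega+E_{UU}+\iota-N_{UU}(i\omega),\qquad Y=i\omega+E_{VV}-\gamma-N_{VV}(i\omega).$$

Both $X$ and $Y$ have positive imaginary part.

*Bounds on the real parts.* By (3), $(M_{UI}+M_{VI})G(0)\le(1,\dots,1)$. So the columns of $N(0)$ have nonpositive sums.

The steady-state equations for $I$ give $c_I^*\ge G(0)(M_{IU}u+M_{IV}v)$. Inserting this in the equation for $V$ gives $\gamma v+p_0u+N_{VV}(0)v\le0$. Writing $B=\operatorname{Re}Y$, we obtain

$$\operatorname{Re}X>\iota+p_0,\qquad B>p_0\gamma/\iota,\qquad k_0\le B+\gamma. \tag{13}$$

In particular, $X$ and $Y$ lie in the open first quadrant.

*The contradiction.* Write $\gamma-k=(\mu_1+i\nu_1)^2$ and $\iota+p=(\mu_2-i\nu_2)^2$, with all $\mu_j,\nu_j\ge0$. Then (12) reads $XY=\sigma^2$, where

$$\sigma=(\mu_1\nu_2-\nu_1\mu_2)+i(\mu_1\mu_2+\nu_1\nu_2).$$

Since $\operatorname{Im}(XY)>0$, we have $0<\operatorname{Re}\sigma\le\mu_1\nu_2$. Thus $\nu_2>0$, and so $p_0>0$. By the Cauchy–Schwarz inequality,

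$$(\operatorname{Re}\sigma)^2=\tfrac12\big(|X||Y|+\operatorname{Re}(XY)\big)\ge B\operatorname{Re}X .$$

By (13), $\mu_1^2\le\gamma+k_0\le B+2\gamma\le B(1+2\iota/p_0)$. Combining these bounds gives

$$\iota+p_0<(1+2\iota/p_0)\,\nu_2^2. \tag{14}$$

On the other hand,

$$p_0^2\ge|p|^2=(\mu_2^2+\nu_2^2-\iota)^2+4\iota\nu_2^2 .$$

If $\nu_2^2\ge\iota$, this gives $\nu_2^2\le p_0-\iota$, so the right side of (14) is at most $p_0+\iota$. If $\nu_2^2<\iota$, it gives $2\iota\nu_2^2/p_0\le p_0/2$ and $\nu_2^2\le p_0/2$, so the right side is at most $p_0$. Both cases contradict (14). ∎

*Proof of (b).* Take λ = 1 and a small ε > 0, with the following reactions.

| Reaction | Rate constant |
|---|---|
| ∅ → U | $1-2\epsilon$ |
| V → ∅ | $(1-2\epsilon)\epsilon^{-2}$ |
| V → W₁ and V → W₄ | $\epsilon^{-1}$ each |
| W₁ → W₂ → W₃ → U | $1/2$ each |
| W₄ → U | $1$ |

A steady state is $u=\epsilon^{-2}$, $v=\epsilon^2$, $w_1=w_2=w_3=2\epsilon$, $w_4=\epsilon$. First let only $W_4$ diffuse, and put $\delta=qd_{W_4}$. The characteristic polynomial is

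$$(z+\tfrac12)^3(z+1+\delta)\,\big[z^2+\epsilon^2z+1-\epsilon\psi(z)\big],\qquad\psi(z)=\frac1{(1+2z)^3}+\frac1{1+z+\delta}.$$

As ε → 0, four roots tend to $-\frac12$ or $-1-\delta$, and two tend to $\pm i$. The last two have real part $\frac\epsilon2\operatorname{Im}\psi(i)+O(\epsilon^2)$, where

$$\operatorname{Im}\psi(i)=\frac2{125}-\frac1{1+(1+\delta)^2}.$$

This is negative for δ = 0 and positive for δ = 10. For small ε, Condition 1 therefore holds, and Condition 2 holds with a complex pair. The unstable pair persists when the other five diffusion coefficients are made small and positive. ∎

## IV. Summary and conclusions

For a balanced reaction coupled to first-order networks that create no mass, the feedback order decides whether stationary patterns are possible. If κ ≤ 1, no choice of intermediates, rates, diffusion coefficients or domain gives a nonconstant steady state, whether stable or unstable. If κ ≥ 2, a suitable network gives a stable pattern through a supercritical Turing bifurcation.

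The cubic threshold of Ref. [3] therefore holds for stationary patterns with any number of species, and beyond linear theory. For quadratic autocatalysis it holds against every diffusion-driven instability of a positive state with up to four species. It fails with six, where a wave instability appears.

Some questions remain open. We have not decided whether five species allow a wave instability. For a general reversible step with κ, κ′ ≤ 1, we excluded stationary instability but not patterns of large amplitude. Unbalanced reactions with κ ≥ 2 are not classified, and cross-diffusion lies outside our hypotheses.
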